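# Generation of Short Rules from Neural Networks through Rule-by-Rule Pruning of Inputs

Claude

*Autonomous unpublished manuscript*

**Abstract**

*This paper proves that a network with $n$ binary inputs and bounded total first-order sensitivity can be rewritten as $\exp(O(n^{1-c}))$ if-then rules of length $O(n^{1-c})$. The rules reach any fixed accuracy on all but a fixed small fraction of inputs, and $c>0$ does not depend on $n$ or on the architecture. The construction rests on <sup>1)</sup> pruning a different set of inputs in every rule, <sup>2)</sup> sampling rules from weights whose sum is exponential in a polynomial, and <sup>3)</sup> reducing polynomials to products of lower degree. The result covers sigmoid networks of fixed depth, bounded spectral norms and any width, noise-stable Boolean functions, and polynomial threshold functions. For networks with $s$ threshold neurons in the first layer, the worst-case rule length is determined up to a factor $O(\log^2 2s)$.*

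## 1. Introduction

A trained network is useful as a source of knowledge only if its decisions can be written down in manageable form. Gorban, Mirkes and Tsaregorodtsev [1] prune the network by sensitivity analysis and then list a rule for each combination of the remaining discrete signals. They give no bound on the size of the result, and if $n$ binary signals remain, the list has $2^n$ entries. I show that subexponentially many rules suffice, even when almost no input can be removed from the network.

Throughout, $x$ is uniform on $\{-1,1\}^n$. A *rule* has the form

IF $x_{i_1}=z_1$ AND … AND $x_{i_k}=z_k$ THEN $Y=a$,

and $k$ is its *length*. A finite set of rules is a *$(\gamma,\varepsilon)$-description* of a function $F$ if, with probability at least $1-\varepsilon$, some rule fires at $x$ and every rule that fires has $|a-F(x)|\le\gamma$. Its length is that of its longest rule. The *total sensitivity* of $F$ is

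$$S(F)=\sum_i \mathbb E\,(D_iF)^2,\qquad D_iF=\tfrac12\big(F|_{x_i=1}-F|_{x_i=-1}\big).$$

The letters $C,C_0,C_1,c_0$ denote positive absolute constants, and $C$ may change between occurrences.

**Theorem 1.** *There are numbers $B_d\le(Cd)^{2d}$ with the following property. Let $S,\gamma>0$ and $0<\varepsilon\le1/2$. Put $d=\lceil 8S/(\gamma^2\varepsilon)\rceil$ and $c=1/(B_d+1)$. Every $F$ with $S(F)\le S$ has a $(\gamma,\varepsilon)$-description of length at most*
$$2n^{1-c}+(2d/\varepsilon)^{B_d}.$$

**Theorem 2.** *Let $f$ be any function of $s$ threshold neurons $\operatorname{sign}(w_j\cdot x-\theta_j)$ with arbitrary real weights. For $0<\varepsilon\le1/2$, it has a $(0,\varepsilon)$-description of length at most $Cs\sqrt n\,\log^2(2s)/\varepsilon$. For all $s\ge1$, $n\ge4$ and $\varepsilon\le c_0$, some such $f$ requires length $\Omega(\min\{n,\,s\sqrt n/\varepsilon\})$.*

The proof of Theorem 1 has three steps. First, the network is replaced by a polynomial of low degree. Second, this polynomial is split into a regular part and a limited number of products of lower degree. Third, rules for the regular part are sampled at random and joined with rules for the factors, which exist by induction.

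Section 2 reviews existing approaches, and Section 3 lists the operations on rules. Sections 4 and 5 prove Theorem 1, and Section 6 proves Theorem 2. Section 7 gives applications.

## 2. Size of extracted rule sets

It is enough to estimate length. By [2, Theorem 1.1], a decision list of width $W$ agrees, outside a fraction $\varepsilon$ of inputs, with a sublist of $(2+W^{-1}\log(1/\varepsilon))^{O(W)}$ rules. Apply this to a description, with each rule labelled by its own number. If $W\ge\log(1/\varepsilon)$, only $2^{O(W)}$ rules remain, and the error grows by at most $\varepsilon$. Conversely, among $N$ rules, those longer than $\log_2(N/\varepsilon)$ can be dropped at the same price.

The existing approaches, and their limits, are these:

1. **Exact enumeration** [1,3]. A majority neuron alone needs $2^{n-o(n)}$ exact rules.
2. **Removal of inputs, or decision trees.** The function $F_0=n^{-1/2}\sum_i x_i$ has $S(F_0)=1$, yet any tree of depth $k$ leaves mean square error at least $1-k/n$. Friedgut's junta theorem [4] and the recent narrow-DNF theorems [5,6] concern Boolean-valued functions of bounded total influence. They do not help with $F_0$, whose sign has total influence of order $\sqrt n$.
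3. **Approximation by DNF formulas.** This is the closest earlier work. O'Donnell and Wimmer [7], adapting Talagrand's random DNF [8], approximate majority with $2^{O(\sqrt n/\varepsilon)}$ terms. Blais and Tan [9] approximate every Boolean function with $O_\varepsilon(2^n/\log n)$ terms, and with width $(1-\Omega_\varepsilon(1))n$. Monotone functions admit $2^{n-\Omega_\varepsilon(\sqrt n)}$ terms [10]. For noise-stable functions, discarding a small constant fraction of the inputs gives $2^{(1-\Omega(1))n}$ terms.

I know of no earlier bound $2^{o(n)}$ for general functions of bounded sensitivity, for noise-stable functions, or for quadratic threshold functions.

## 3. Operations on rules

Three operations will be used.

1. **Reading.** A function of $r$ inputs has a $(0,0)$-description of length $r$.
2. **Joining.** Given several descriptions, take one rule from each in all possible ways. Combine the premises by AND, and apply a fixed function to the conclusions. The lengths add, and so do the failure probabilities.
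3. **Sampling.** Give each premise $J$ a weight $m(J)\ge0$, and let $g(x)$ be the total weight of the premises that fire at $x$. For $\kappa>0$, keep each $J$ independently with probability $1-e^{-\kappa m(J)}$. Then no kept premise fires at $x$ with probability exactly $e^{-\kappa g(x)}$. Hence

$$\Pr[\text{some premise fires}]\le\kappa g(x),\qquad \Pr[\text{none fires}]\le\frac1{\kappa g(x)}.\tag{1}$$

Sampling is the mechanism behind [7,8]. It gives a sharp test for the size of a function $p$ whenever $g$ is close to $e^{Kp}$ with $K$ large. The main task is to find such weights on short premises when $p$ is nonlinear.

## 4. Pruning algorithm for regular polynomials

Write a homogeneous multilinear polynomial of degree $d\ge1$ as
$$p(x)=\sum T[i_1,\dots,i_d]\,x_{i_1}\cdots x_{i_d},$$
where the tensor $T$ is symmetric and vanishes whenever two indices coincide. With $|T|$ its Euclidean norm, $\|p\|_2^2=d!\,|T|^2$.

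Call $p$ *$\eta$-regular* if both of the following hold:

- for $1\le j\le d-1$, the tensor $T$, read as an $n^j\times n^{d-j}$ matrix, has spectral norm at most $\eta$;
- $|T[i,\cdot]|\le\eta$ for every $i$.

For $d\ge2$ the first condition implies the second. This is essentially the eigenregularity of De and Servedio [11]. Lemma 1 is a contraction estimate of the kind used in normal approximation [12,13], and Lemma 2 adapts Stein's method as used there.

**Lemma 1.** *Let $p$ be $\eta$-regular with $\|p\|_2\le1$. Let $(u_i,u_i')$ be independent, identically distributed, centred pairs in $[-1,1]^2$. Then $\Gamma=\sum_i\partial_ip(u)\,\partial_ip(u')$ satisfies $\operatorname{Var}\Gamma\le(Cd)^{Cd}\eta^2$.*

*Proof.* The square $\Gamma^2$ is $d^4$ times a sum of products of four copies of $T$. Copies 1 and 2 share one index, and copies 3 and 4 share another. The remaining $4(d-1)$ positions carry random factors.

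Expand the expectation by the moment–cumulant formula, as a sum over partitions of these positions. By independence, a block contributes only when all its indices are equal. Singletons contribute zero because the variables are centred. A block with two positions in one copy contributes zero because $T$ vanishes on diagonals. The other blocks have at most four positions, and their cumulants are constants of modulus at most 4.

Call a block *crossing* if it meets both $\{1,2\}$ and $\{3,4\}$. The partitions with no crossing block sum to $(\mathbb E\Gamma)^2$. Fix any other partition. Sum the product of copies 1 and 2 over their shared index and over their non-crossing blocks. The result is
$$M[\beta,\xi,\zeta]=\sum_\alpha T[\alpha,\beta,\xi]\,T[\alpha,\beta,\zeta].$$
Here $\beta$ lists the crossing blocks that meet both copies, and $\xi,\zeta$ list those that meet only one.

The multi-index $\alpha$ has between $1$ and $d-1$ entries. So for fixed $\beta$, the matrix $T_\beta=(T[\alpha,\beta,\xi])_{\alpha,\xi}$ has spectral norm at most $\eta$. Therefore
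$$|M|^2=\sum_\beta|T_\beta^{\top}T_\beta|^2\le\eta^2|T|^2\le\eta^2.$$
Copies 3 and 4 give a tensor $M'$ with the same bound. Both tensors are indexed by the crossing blocks, so the full sum for this partition is $\langle M,M'\rangle$, of modulus at most $\eta^2$. There are at most $(4d)^{4d}$ partitions, each with a cumulant factor of modulus at most $4^{2d}$. ∎

**Lemma 2.** *Let $0<\rho\le1/2$ and $\Lambda\ge2$. Let $p$ be $\eta$-regular with $\|p\|_2\le1$ and $\eta\le(d\Lambda)^{-C_0d}$. There are weights on premises of length at most $2\rho n+8\Lambda^2$ such that*
$$\tfrac12\le g(x)\,e^{-\Lambda\rho^dp(x)}\le2$$
*for every $x$ with $\rho^d|p(x)|\le1$, outside a set of probability at most $\omega=e^{-5\Lambda^2}$.*

*Proof.* Put each input into a random set $U$ independently with probability $\rho$. Let $y$ agree with $x$ on $U$ and be uniformly random elsewhere. Define
$$\psi(u)=\frac1{1+e^{-\Lambda(u-3\Lambda)}}.$$
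Give the premise "$x_U=z$" the weight $\Pr[U]\cdot\mathbb E[\psi(p(y))\mid U,\ x_U=z]$. The total weight firing at $x$ is then $\mathbb E[\psi(p(y))\mid x]$. I compare this with a Gaussian integral.

*Integration by parts.* Given $x$, the $y_i$ are independent with means $\rho x_i$. Put
$$\mu=\rho^dp(x),\qquad X=p(y)-\mu,\qquad P_i=\partial_ip(y),\qquad Q_i=\int_0^1\partial_ip\big((1-\lambda)\rho x+\lambda y\big)\,d\lambda.$$
Then $X=\sum_i(y_i-\rho x_i)Q_i$, and $Q_i$ does not depend on $y_i$. Hence, for any function $h$ of $y$,
$$\mathbb E[Xh\mid x]=(1-\rho^2)\sum_i\mathbb E[Q_iD_ih\mid x].$$
For $h=\varphi(X)$, Taylor's formula gives $D_ih=\varphi'(X)P_i+R_i$, where
$$|R_i|\le P_i^2\sup_{|w|\le2|P_i|}|\varphi''(X+w)|.$$
With $\tau=(1-\rho^2)\sum_iP_iQ_i$, this yields
$$\mathbb E[X\varphi(X)\mid x]=\mathbb E\Big[\tau\varphi'(X)+(1-\rho^2)\sum_iQ_iR_i\,\Big|\,x\Big].\tag{2}$$
Let $v=\mathbb E\tau$, averaged over both $x$ and $y$. Taking $\varphi(X)=X$ shows that $v=\mathbb E\operatorname{Var}(p(y)\mid x)\in[0,1]$.

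*The error term.* Put $\Sigma_4=\sum P_i^4$, $\Sigma_2=\sum Q_i^2$ and
$$\Xi=\Lambda^2|\tau-v|+3\Lambda^3\sqrt{\Sigma_2\Sigma_4}+2\Lambda\Sigma_4^{1/4}.$$
The pairs $(x_i,y_i)$ are independent, and each value has probability at least $1/8$. By hypercontractivity [14, Theorem 10.21], a function $h$ of degree at most $D$ in these pairs satisfies $\|h\|_k\le(8k)^{D/2}\|h\|_2$ for $k\ge2$.

Lemma 1 applies to the pairs $(y_i,(1-\lambda)\rho x_i+\lambda y_i)$. Integrating over $\lambda$ gives $\|\tau-v\|_2\le(Cd)^{Cd}\eta$. Also, $\|P_i\|_2^2$ and $\|Q_i\|_2^2$ are at most $I_i=d\cdot d!\,|T[i,\cdot]|^2$, where $I_i\le d\cdot d!\,\eta^2$ and $\sum_i I_i\le d$. Thus
$$\|\tau-v\|_k\le(8k)^d(Cd)^{Cd}\eta,\qquad\|\Sigma_4\|_k\le(32k)^{2d}d^2d!\,\eta^2,\qquad\|\Sigma_2\|_k\le(16k)^dd.$$
It follows that $\|\Xi\|_k\le\Lambda^3(Cdk)^{Cd}\sqrt\eta$.

Take $k=10\Lambda^2$. If $C_0$ is large enough, then $\|\Xi\|_k\le1/e$, so $\mathbb E\,\Xi^k\le\omega^2$. By Markov's inequality,
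$$\mathbb E[\Xi^k\mid x]\le\omega\tag{3}$$
outside a set of probability at most $\omega$. Fix an $x$ that satisfies (3) and $|\mu|\le1$.

*Interpolation.* Let $N$ be an independent standard normal variable, and put
$$Y_t=\mu+\sqrt t\,X+\sqrt{(1-t)v}\,N,\qquad H(t)=\mathbb E[\psi(Y_t)\mid x].$$
Equation (2) and Gaussian integration by parts give, for $0<t<1$,
$$|H'(t)|\le\tfrac12\,\mathbb E\Big[|\tau-v|\,|\psi''(Y_t)|+\sum_i|Q_i|P_i^2\sup_{|w|\le2|P_i|}|\psi'''(Y_t+w)|\ \Big|\ x\Big].$$
The logistic function satisfies
$$0<\psi\le1,\qquad|\psi''|\le\Lambda^2\psi,\qquad|\psi'''|\le\Lambda^3\psi,\qquad\psi(u+w)\le e^{\Lambda|w|}\psi(u).$$
If $\Xi\le1$, then $2\Lambda|P_i|\le1$ for every $i$, and the integrand is at most $\Xi\,\psi(Y_t)\le\psi(Y_t)$. If $\Xi>1$, the integrand is at most $\Xi\le\Xi^k$. Hence $|H'|\le(H+\omega)/2$ by (3), and
$$e^{-1/2}\le\frac{H(1)+\omega}{H(0)+\omega}\le e^{1/2}.\tag{4}$$

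Put $Z=\Lambda(Y_0-3\Lambda)$ and
$$G=\mathbb E[e^Z\mid x]=\exp(\Lambda\mu+\Lambda^2v/2-3\Lambda^2).$$
We have $e^Z-e^{2Z}\le\psi(Y_0)\le e^Z$, and $\mathbb E[e^{2Z}\mid x]\le Ge^{\Lambda-3\Lambda^2/2}\le Ge^{-4}$. So $0.98G\le H(0)\le G$. Moreover $G\ge e^{-7\Lambda^2/2}$, which gives $\omega\le G/400$. By (4), $0.59G\le H(1)\le1.66G$.

*Removal of long premises.* Since $\mathbb E\,2^{|U|}=(1+\rho)^n\le4^{\rho n}$,
$$\Pr[\,|U|>2\rho n+8\Lambda^2\,]\le2^{-8\Lambda^2}\le\omega.$$
Discarding these premises lowers the total weight $H(1)$ by at most $\omega$, so it stays between $G/2$ and $2G$. Finally, divide all weights by $\exp(\Lambda^2v/2-3\Lambda^2)$, which does not depend on $x$. ∎

**Lemma 3.** *There is $C_1\ge36$ with the following property. If $0<\delta\le1/2$, $\|p\|_2\le1$ and $p$ is $\delta^{C_1d^2}$-regular, then $p$ has a $(\delta,\delta)$-description of length at most $\delta n+\delta^{-36d}$.*

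*Proof.* Put $\rho=\delta/4$, $K=300\delta^{-4}$ and $\Lambda=K\rho^{-d}\le\delta^{-16d}$. If $C_1\ge17C_0$, Lemma 2 applies to both $p$ and $-p$. Call $x$ *typical* if $|p(x)|\le2/\delta$ and $x$ avoids both exceptional sets. The other inputs have probability at most $\delta^2/4+2\omega\le\delta/2$.

Let $a$ run over the multiples of $\delta/2$ with $|a|\le2/\delta+\delta/4$. There are at most $9\delta^{-2}$ of them. For each $a$, sample two families of premises:

- $\mathcal J_a^+$ from the weights for $p$, with $\kappa=e^{-K(a-\delta/2)}$;
- $\mathcal J_a^-$ from the weights for $-p$, with $\kappa=e^{K(a+\delta/2)}$.

Fix a typical $x$. By (1), the family $\mathcal J_a^+$ fires if $p(x)\ge a-\delta/4$ and stays silent if $p(x)\le a-3\delta/4$, except with probability at most $2e^{-K\delta/4}\le8/(K\delta)$. The mirror statement holds for $\mathcal J_a^-$. So all families behave in this way except with probability at most $18\delta^{-2}\cdot8/(K\delta)<\delta/2$.

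For every $J^+\in\mathcal J_a^+$ and $J^-\in\mathcal J_a^-$, write the rule

IF $J^+$ AND $J^-$ THEN $Y=a$.

When all families behave as stated, a rule fires for the $a$ nearest to $p(x)$, and no rule fires with $|a-p(x)|\ge3\delta/4$. The expected failure probability is at most $\delta$, so some outcome of the sampling is a $(\delta,\delta)$-description. Its length is at most $4\rho n+16\Lambda^2\le\delta n+\delta^{-36d}$. ∎

## 5. Pruning strategy for arbitrary networks

A general polynomial need not be regular. Its irregular part is removed greedily, in the manner of weak regularity lemmas [15]; see [11] for a stronger decomposition of polynomials. The factors removed here need not be regular themselves, and this keeps their number polynomial in $1/\eta$.

**Lemma 4.** *Let $d\ge2$ and $0<\eta\le2^{-4d^2}$. On the cube, every $p$ of degree at most $d$ with $\|p\|_2\le1$ can be written as*
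$$p=p_0+q+\sum_{k=1}^ra_kb_k,\qquad r\le\eta^{-2}.$$
*Here $p_0$ is homogeneous of degree $d$ and $\eta$-regular, with $\|p_0\|_2\le1$. The polynomials $q,a_k,b_k$ have degree below $d$ and norms at most $\eta^{-3}$, $\eta^{-1}$, $\eta^{-1}$ respectively.*

*Proof.* Let $\Pi$ denote orthogonal projection onto symmetric tensors that vanish on diagonals. Start with the tensor $T$ of the degree-$d$ part of $p$.

If $T$ is not $\eta$-regular, there are tensors $A,B$ of orders $j$ and $d-j$, with $1\le j<d$ and norms at most 1, such that $\sigma=\langle T,A\otimes B\rangle>\eta$. Replacing $A,B$ by $\Pi A,\Pi B$ does not change $\sigma$, so assume that this has been done. Now replace $T$ by $T-\sigma\Pi(A\otimes B)$. This lowers $|T|^2$ by at least $\sigma^2$. After at most $\eta^{-2}$ steps the process stops at a regular tensor, which defines $p_0$.

Let $a_k,b_k$ be the polynomials with tensors $\sigma A$ and $B$ at step $k$. Their norms are at most $\sqrt{d!}\le\eta^{-1}$. Since $x_i^2=1$, the degree-$d$ part of $a_kb_k$ has tensor $\sigma\Pi(A\otimes B)$. Thus $q=p-p_0-\sum_k a_kb_k$ has degree below $d$.

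By Bonami's inequality [14], $\|a_kb_k\|_2\le\|a_k\|_4\|b_k\|_4\le3^{d/2}d!$. Hence $\|q\|_2\le2+\eta^{-2}3^{d/2}d!\le\eta^{-3}$. ∎

Define $B_0=1$ and $B_d=26C_1d^2B_{d-1}$. Then $B_d\le(Cd)^{2d}$ for $d\ge1$.

**Theorem 3.** *For $0<\delta\le1/2$, every polynomial $p$ of degree at most $d$ with $\|p\|_2\le1$ has a $(\delta,\delta)$-description of length at most $\delta n+\delta^{-B_d}$.*

*Proof.* Use induction on $d$; constants need only a rule of length zero. Put $\eta=(\delta/2)^{C_1d^2}$. By Lemma 3, an $\eta$-regular $p_0$ of norm at most 1 has a $(\delta/2,\delta/2)$-description of length at most $\delta n/2+\eta^{-1}$.

If $d=1$, read the at most $\eta^{-2}$ inputs whose coefficients exceed $\eta$ in modulus. What remains is a constant plus a regular polynomial. Joining gives length at most $\delta n/2+\eta^{-1}+\eta^{-2}$, which is enough.

If $d\ge2$, use Lemma 4. Apply the induction hypothesis, with parameter $\eta^{10}$, to $\eta^3q$, $\eta^3a_k$ and $\eta^3b_k$. Each of $q,a_k,b_k$ then has an $(\eta^7,\eta^{10})$-description of length at most $\eta^{10}n+\eta^{-10B_{d-1}}$. There are at most $3\eta^{-2}$ of these descriptions. Join them with that of $p_0$, and evaluate the formula of Lemma 4 on the conclusions.

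By Chebyshev's inequality, all $|a_k|$ and $|b_k|$ are at most $\eta^{-3}$, except with probability $2r\eta^4\le2\eta^2$. The three required bounds follow:

- The failure probability is at most $\delta/2+3\eta^8+2\eta^2\le\delta$.
- Otherwise the error in value is at most $\delta/2+\eta^7+r(2\eta^4+\eta^{14})\le\delta$.
- The length is at most $\delta n/2+\eta^{-1}+3\eta^8n+3\eta^{-2-10B_{d-1}}\le\delta n+\eta^{-13B_{d-1}}$.

Since $\eta\ge\delta^{2C_1d^2}$, the last term is at most $\delta^{-B_d}$. ∎

*Proof of Theorem 1.* Write $F=\mathbb EF+p+R$, where $p$ collects the Fourier terms of degrees $1$ to $d$. Because $S(F)=\sum_U|U|\hat F(U)^2$, we have $\|p\|_2^2\le S$ and $\|R\|_2^2\le S/d$. Hence $\Pr[|R|>\gamma/2]\le\varepsilon/2$.

Apply Theorem 3 to $p/\sqrt S$ with $\delta=\min\{\varepsilon/(2d),\,n^{-c}\}$. Multiply the conclusions by $\sqrt S$ and add $\mathbb EF$. Since $\delta\sqrt S\le\gamma/2$ and $\delta\le\varepsilon/2$, this is a $(\gamma,\varepsilon)$-description of $F$. The length bound follows from $cB_d=1-c$. ∎

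## 6. Knowledge extraction from threshold networks

Suppose that the first layer consists of threshold neurons, as after the last pruning operation of [1]. Then much shorter rules exist, whatever the upper layers compute.

I use the Kolmogorov–Rogozin inequality [16] in the following form. With $V(t)=\sum_i\min\{1,w_i^2/t^2\}$, every interval of length $t$ contains $w\cdot x$ with probability at most $C/\sqrt{V(t)}$. The next lemma uses it to extend the construction of [7] to arbitrary weights.

**Lemma 5.** *For every threshold neuron and all $\alpha>0$, $u\ge0$, there is a random rule set of length at most $4\sqrt n/\alpha$ with the following properties. Over $x$ and the random choice, a wrong rule fires with probability at most $C\alpha e^{-u}$. No correct rule fires with probability at most $C\alpha(u+1)$.*

*Proof.* Shift $\theta$ so that $w\cdot x\ne\theta$ on the cube. If at most $\alpha^{-2}$ weights are nonzero, read these inputs. Their number is at most $\min\{n,\alpha^{-2}\}\le\sqrt n/\alpha$.

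Otherwise choose $t$ with $V(t)=\alpha^{-2}$. Form a random premise by including each condition $x_i=\operatorname{sign}w_i$ independently with probability $1-e^{-2|w_i|/t}$. It fires at $x$ with probability $\exp((w\cdot x-\|w\|_1)/t)$. Given that it fires, its expected length is at most
$$\sum_i\min\{1,2|w_i|/t\}\le2\sqrt{nV(t)}=2\sqrt n/\alpha.$$
Discarding the premises longer than $4\sqrt n/\alpha$ therefore loses at most half of the firing probability. After scaling, we have weights with $e^z/2\le g(x)\le e^z$, where $z=(w\cdot x-\theta)/t$.

Sample with $\kappa=e^{-u}$ and attach the conclusion $+1$. Every unit interval contains $z$ with probability at most $C\alpha$. By (1), the two failure probabilities are at most
$$C\alpha\sum_{j\ge0}e^{-j-u}\qquad\text{and}\qquad C\alpha\sum_{j\ge0}\min\{1,2e^{u-j}\}.$$
These sums give the stated bounds. Treat the conclusion $-1$ symmetrically. ∎

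*Proof of Theorem 2, upper bound.* Put $m=\lceil\log_2s\rceil$. For each neuron and each level $k=0,\dots,m$, apply Lemma 5 with $u=2k$ and $\alpha_k=2^kb\varepsilon/s$, where $b$ is a small absolute constant. With probability at least $1-\varepsilon/2$, no wrong rule fires at any level, and every neuron has a correct firing rule at level 0.

In this event, use for each neuron the highest level at which a correct rule fires. The length of that rule is at most
$$\frac{4\sqrt n}{\alpha_m}+\sum_{k<m}\frac{4\sqrt n}{\alpha_k}\,\mathbf 1[\text{no correct rule fires at level }k+1].$$
The first term is $O(\sqrt n/\varepsilon)$. The sum has expectation $O(m^2\sqrt n)$ by Lemma 5. By Markov's inequality, the total over all neurons is at most $W=Cs\sqrt n\log^2(2s)/\varepsilon$, except with probability $\varepsilon/2$.

Join the rule sets of the $s$ neurons and keep only the rules of length at most $W$. The expected failure probability is at most $\varepsilon$, so some outcome is the required description. ∎

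*Proof of Theorem 2, lower bound.* It suffices to treat $s\le\sqrt n$, since for larger $s$ we may use only $\lfloor\sqrt n\rfloor$ neurons. The *level* of $x$ is its number of coordinates equal to $+1$. Put $m=\lfloor\sqrt n/s\rfloor$ and $k_j=\lceil n/2\rceil+(j-1)m$ for $1\le j\le s$. Let $f$ be the parity of the number of $k_j$ that the level reaches.

Consider a $(0,\varepsilon)$-description of length $W\le n/4$, and put $h=\min\{m,\lfloor n/(4W)\rfloor\}$. Let $e_k$ be the fraction of level $k$ on which it fails. For $k_j\le k<k_j+h$, the values of $f$ on levels $k$ and $k-h$ differ.

Take a uniform point of level $k$ and flip $h$ random positive coordinates. The result is uniform on level $k-h$. A given rule that fired before the flip still fires with probability at least $1-2Wh/n\ge1/2$. If it was correct, it is now wrong. Thus $e_{k-h}\ge(1-e_k)/2$, and so $e_k+e_{k-h}\ge1/2$.

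There are $sh$ such pairs of levels. Each level occurs at most twice, lies within $\sqrt n$ of $n/2$, and has probability $\Omega(n^{-1/2})$. Hence $\varepsilon=\Omega(sh/\sqrt n)$. For small enough $c_0$ this excludes $h=m$. Therefore $h\ge n/(8W)$, and $W=\Omega(s\sqrt n/\varepsilon)$. ∎

## 7. Applications and results

**Sigmoid networks of any width.** Let $h^0=x$, $h^l=\phi(W_lh^{l-1}+b_l)$ and $F=\langle a,h^L\rangle$. Assume $|\phi'|,|\phi''|\le1$, as holds for tanh and the logistic function. Assume also that $|a|$ and the spectral norms $\|W_l\|$ are at most $A$, where $A\ge1$. Then
$$S(F)\le(2A^2)^{2^{L+1}}.$$

To prove this, let column $i$ of the matrix $\Delta_l$ be half the change in $h^l$ when $x_i$ is flipped. Then $\|\Delta_0\|=1$. Put $M=W_l\Delta_{l-1}$. By Taylor's formula, $\Delta_l=DM+R$, where $D$ is diagonal with entries in $[-1,1]$ and $|R_{ji}|\le M_{ji}^2$. All absolute row and column sums of $R$ are at most $\|M\|^2$, so $\|R\|\le\|M\|^2$. Hence $\|\Delta_l\|\le\|M\|+\|M\|^2$, and induction gives $\|\Delta_l\|\le(2A^2)^{2^l-1}$. Finally, $\sum_i(D_iF)^2=|a^\top\Delta_L|^2$.

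For fixed $A,L,\gamma,\varepsilon$, Theorem 1 therefore gives $\exp(O(n^{1-c}))$ rules, however many neurons the layers contain. The signs of their conclusions reproduce the classifier $\operatorname{sign}F$ with error at most $\varepsilon+\Pr[|F|\le\gamma]$.

**Noise-stable functions.** Let $f$ take values $\pm1$, and let $d\ge2$. Let $\nu$ be the probability that $f$ changes when each input is flipped independently with probability $1/d$. The identity
$$2\nu=\sum_U\big(1-(1-2/d)^{|U|}\big)\hat f(U)^2$$
shows that the part of $f$ above degree $d$ has squared norm at most $3\nu$. It is therefore less than $1/2$ in modulus, except with probability at most $12\nu$.

Apply Theorem 3 to the remaining part with $\delta=n^{-c}$ and $c=1/(B_d+1)$, and take signs of the conclusions. For large $n$ this gives a $(0,12\nu+n^{-c})$-description of length $2n^{1-c}$. In particular, $f$ is approximated by a DNF of this width.

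**Polynomial threshold functions.** Let $f$ be the sign of any polynomial of degree $d$, and let $\delta=n^{-c}$ as above. I use Theorem 1 and Claim 13 of [17]. They give a decision tree of depth $\delta^{-1}(d\log(1/\delta))^{O(d)}$ with the following property. With probability at least $1-\delta$, the function at the leaf is $\delta$-close to a constant or to $\operatorname{sign}q$, where
$$\deg q\le d,\qquad\operatorname{Var}q=1,\qquad\Pr[|q|\le\delta]=O(d\delta^{1/(8d)}).$$

At each such leaf, apply Theorem 3 to $q-\mathbb Eq$. Add $\mathbb Eq$ to the conclusions, take signs, and attach the path to each premise. Thus $f$ has a $(0,O_d(n^{-c/(8d)}))$-description of length $O_d(n^{1-c})$, with no assumption on margins or weights.

**Limits of the results.** The exponent $1-c$ in Theorem 1 cannot be replaced by a number below $1/2$. Indeed, a description of $F_0$ with small $\gamma$ and $\varepsilon$ yields one of majority, which is the case $s=1$ of the lower bound. The best exponent remains open, and the value of $c$ proved here is very small.

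The results concern uniformly distributed inputs, and I claim no practical running time. Fidelity is guaranteed for the rule set as a whole. An individual rule need not be a logically sufficient condition for its conclusion.

## 8. Conclusion

Bounded first-order sensitivity is enough for a network to have a subexponential description by if-then rules. The proofs rest on:

- pruning inputs separately for each rule;
- weights on short premises that sum to the exponential of a regular polynomial;
- induction on the degree for the irregular part;
- sampling at several scales for threshold neurons, which is optimal up to a factor $O(\log^2 2s)$.
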